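\documentclass[reqno,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}

\title[A short proof of the hidden regular variation formula]{A short proof of the hidden regular variation formula for symmetric stable distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hidden regular variation, multivariate stable distributions, L\'evy measure.}
\subjclass[2020]{60E07, 60G70.}

\begin{document}

\begin{abstract}
Forsstr\"om and Steif found a formula for the decay of the probability that a symmetric stable random vector lies in a large dilate of a given set. We give a short, self-contained proof of their theorem in full generality. We add a small smooth noise to the rescaled vector and apply Taylor's formula to the exponential in its characteristic function. Positivity then identifies the first nonzero coefficient. With minor changes the argument also covers nonsymmetric stable vectors.
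\end{abstract}

\maketitle

\section{Main result and remarks}\label{section: main}

The norm of an $\alpha$-stable random vector $X$ with $\alpha<2$ exceeds a high level $h$ with probability of order $h^{-\alpha}$. For a particular set $E$, the probability that $X\in hE$ may decay like a higher power of $1/h$, an effect known as \emph{hidden regular variation} (see \cite{R2002} and \cite{LRR2014}). Forsstr\"om and Steif \cite{FS2020} showed that the order is typically $h^{-k\alpha}$ when it takes $k$ vectors from the support of the spectral measure to reach $E$, and they identified the constant. The purpose of this note is to give a simpler proof of their result, Theorem~\ref{theorem: main} below. Definitions and earlier work are collected in Section~\ref{section: background}.

Throughout, $\alpha\in(0,2)$, and $X$ is a symmetric $\alpha$-stable vector in $\R^n$ whose spectral measure $\Lambda$ is an arbitrary finite symmetric measure on $\Sph$. For a Borel set $E\subseteq\R^n$ we write $E^o$ for its interior, $\bar E$ for its closure, and
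\[
E_{\delta,+}\coloneqq\{x\in\R^n\colon d(x,E)<\delta\},
\]
where $d$ is the Euclidean distance. With $C_\alpha$ as in~\eqref{eq: constant}, and with $\Lambda^k$ denoting the $k$-fold product measure, put
\[
L(E,k,\alpha)\coloneqq\frac{C_\alpha^k}{k!}\int_{(0,\infty)^k}
\Lambda^k\biggl(\Bigl\{(x_1,\ldots,x_k)\colon\sum_{i=1}^k s_ix_i\in E\Bigr\}\biggr)
\prod_{i=1}^k\alpha s_i^{-(1+\alpha)}\,ds_i\;\in[0,\infty].
\]

\begin{theorem}[{Forsstr\"om and Steif \cite[Theorem 1.1]{FS2020}}]\label{theorem: main}
If $E\subseteq\R^n$ is a Borel set with $0\notin\bar E$ and $k\geq1$ is an integer, then
\begin{equation}\label{eq: main}
L(E^o,k,\alpha)\leq\liminf_{h\to\infty}h^{k\alpha}P(X\in hE)
\leq\limsup_{h\to\infty}h^{k\alpha}P(X\in hE)\leq\lim_{\delta\to0}L(E_{\delta,+},k,\alpha).
\end{equation}
\end{theorem}

\begin{remark}
Both bounds will come from a single identity. If $Z$ is independent of $X$ and has a smooth, compactly supported density, then for \emph{every} Borel set $G$ and every $k\geq 1$,
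\begin{equation}\label{eq: exact}
\lim_{h\to\infty}h^{k\alpha}P(X/h+Z\in G)=\E\bigl[L(G-Z,k,\alpha)\bigr]\in[0,\infty].
\end{equation}
The theorem follows by taking $Z$ small.
\end{remark}

\begin{remark}
It is noted in \cite{FS2020} that symmetry can be removed when $\Lambda$ has finite support, and that this is harder for general $\Lambda$. The present proof removes it for all $\Lambda$; see Remark~\ref{remark: nonsymmetric}.
\end{remark}

\section{Background}\label{section: background}

\subsection{Stable random vectors}

All that we use about $X$ is the formula defining its spectral measure (see \cite[Chapter 2]{ST1994}):
\[
\E\bigl[e^{i\theta\cdot X}\bigr]=e^{-\psi(\theta)},\qquad
\psi(\theta)=\int_{\Sph}|\theta\cdot x|^\alpha\,\Lambda(dx).
\]
It shows that $X_t\coloneqq t^{1/\alpha}X$ has characteristic function $e^{-t\psi}$. Note that $X/h=X_t$ for $t=h^{-\alpha}$. If $\Lambda=0$, then every term in~\eqref{eq: main} is zero, so we assume that $\Lambda\neq0$.

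The constant $C_\alpha$ is given by
\begin{equation}\label{eq: constant}
C_\alpha^{-1}=\int_0^\infty(1-\cos s)\,\alpha s^{-(1+\alpha)}\,ds.
\end{equation}
In \cite{FS2020} it is instead specified by the tail of a one-dimensional stable variable; Example~\ref{example: constant} confirms that the two definitions agree. The L\'evy measure of $X$ is the $\sigma$-finite symmetric measure
\begin{equation}\label{eq: levy measure}
\nu(B)\coloneqq C_\alpha\int_0^\infty\Lambda\bigl(\{x\colon sx\in B\}\bigr)\,\alpha s^{-(1+\alpha)}\,ds
\end{equation}
on $\R^n$. Since $0<\alpha<2$,
\begin{equation}\label{eq: mass}
\int\min(1,|y|^2)\,\nu(dy)<\infty
\qquad\text{and}\qquad
\nu\bigl(\{|y|<r\}\bigr)=\infty\quad\text{for all }r>0.
\end{equation}
Rescaling $s$ in~\eqref{eq: constant} gives the first of the following formulas, and the second restates the definition of $L$:
\begin{equation}\label{eq: psi and L}
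\psi(\theta)=\int\bigl(1-\cos(\theta\cdot y)\bigr)\,\nu(dy),\qquad
L(E,k,\alpha)=\frac1{k!}\,\nu^k\bigl(\{y_1+\cdots+y_k\in E\}\bigr).
\end{equation}
In particular, $L(\cdot,k,\alpha)$ is a measure. We write $\hat g(\theta)=\int e^{i\theta\cdot x}g(x)\,dx$ for $g\in L^1(\R^n)$, and $\|g\|_1$ for its norm.

\subsection{Related work}

The only earlier proof of Theorem~\ref{theorem: main} known to us is the one in \cite{FS2020}. For general $\Lambda$, it writes $X$ as a LePage series and computes the law of the first $k$ terms by means of order statistics. Most of the work goes into showing that the rest of the series has a moment of order larger than $k\alpha$. Another standard way to treat such questions is to split a L\'evy process into large and small jumps, condition on the number of large ones, and prove an exponential bound for the small ones, as in \cite{RW2002} and \cite{FH2009}. Related results on events caused by several large jumps appear in \cite{LRR2014}, \cite{RBZ2019} and \cite{DTW2021}, and estimates for densities in \cite{P1997} and \cite{W2007}. The proof below needs no decomposition of $X$, no Poisson process, and no moment or tail estimate.

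Expanding the exponential in a stable characteristic function is a classical idea; see Bergstr\"om \cite{B1952}. Lemma~\ref{lemma: expansion} is not new in substance either. It is a dual form, in $\R^n$, of the iterated Dynkin formula for $\E[g(X_t)]$ with $g$ smooth. Figueroa-L\'opez and Houdr\'e \cite{FH2009}, who refer to \cite{HPS1998} for a Fourier proof of that formula, apply it to smoothed indicators of half-lines and so expand the tails of one-dimensional L\'evy processes with smooth L\'evy densities. Theirs is the closest method to ours. What we add is Lemma~\ref{lemma: coefficients}: positivity alone determines the leading term, including when the limit is infinite, so that no regularity of $\Lambda$ or $E$ is required.

\section{Proof of Theorem~\ref{theorem: main}}\label{section: proof}

Let $\rho$ be an infinitely differentiable, compactly supported probability density on $\R^n$, let $Z$ have density $\rho$ and be independent of $X$, and let $G\subseteq\R^n$ be any Borel set. Define
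\[
D_yg(x)\coloneqq\frac{g(x+y)+g(x-y)}2-g(x),\qquad
g_j(x)\coloneqq\int D_{y_1}\cdots D_{y_j}\rho(x)\,\nu(dy_1)\cdots\nu(dy_j),
\]
with $g_0\coloneqq\rho$. We need two lemmas. The first is Taylor's formula.

\begin{lemma}\label{lemma: expansion}
The integrand defining $g_j$ is integrable with respect to $dx\times\nu^j$, so that $g_j\in L^1(\R^n)$. For every integer $\ell\geq0$,
\[
P(X_t+Z\in G)=\sum_{j=0}^{\ell}\frac{t^j}{j!}\int_Gg_j(x)\,dx+O(t^{\ell+1})\qquad\text{as }t\downarrow0.
\]
\end{lemma}

\begin{proof}
For smooth, compactly supported $g$ we have $D_yg(x)=\frac12\int_{-1}^1(1-|s|)\,(y\cdot\nabla)^2g(x+sy)\,ds$. Hence $\|D_yg\|_1\leq\|(y\cdot\nabla)^2g\|_1$, and trivially $\|D_yg\|_1\leq2\|g\|_1$. The operators $D_y$ commute with derivatives. Using the first bound when $|y_i|\leq1$ and the second otherwise, we get
\begin{equation}\label{eq: product bound}
\|D_{y_1}\cdots D_{y_j}\rho\|_1\leq K_j\prod_{i=1}^j\min(1,|y_i|^2),
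\end{equation}
where $K_j$ does not depend on $y_1,\ldots,y_j$. By~\eqref{eq: mass}, this proves the first claim.

Since $D_y$ multiplies Fourier transforms by $\cos(\theta\cdot y)-1$, Fubini's theorem and~\eqref{eq: psi and L} give $\hat g_j=(-\psi)^j\hat\rho$. Taylor's formula for $t\mapsto e^{-t\psi}\hat\rho$ therefore reads
\[
e^{-t\psi}\hat\rho=\sum_{j=0}^\ell\frac{t^j}{j!}\,\hat g_j+\int_0^t\frac{(t-s)^\ell}{\ell!}\,e^{-s\psi}\,\hat g_{\ell+1}\,ds.
\]
The left side is the characteristic function of $X_t+Z$. The right side is the Fourier transform of
\[
x\mapsto\sum_{j=0}^\ell\frac{t^j}{j!}\,g_j(x)+\int_0^t\frac{(t-s)^\ell}{\ell!}\,\E\bigl[g_{\ell+1}(x-X_s)\bigr]\,ds,
\]
where the last term has $L^1$ norm at most $t^{\ell+1}\|g_{\ell+1}\|_1$. By uniqueness of Fourier transforms, this function is the density of $X_t+Z$. Integrating it over $G$ proves the lemma.
\end{proof}

The second lemma compares the coefficients with nonnegative quantities. Put $q_0\coloneqq\rho$ and
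\[
q_j(x)\coloneqq\int\rho(x-y_1-\cdots-y_j)\,\nu(dy_1)\cdots\nu(dy_j),\qquad
m_j\coloneqq\int_Gq_j(x)\,dx\in[0,\infty].
\]
By Tonelli's theorem and~\eqref{eq: psi and L}, $m_k/k!=\E[L(G-Z,k,\alpha)]$.

\begin{lemma}\label{lemma: coefficients}
Let $j\geq0$.
\begin{enumerate}[(i)]
\item If $m_i=0$ for all $i<j$, then $\int_Gg_j(x)\,dx=m_j$.
\item If $m_j>0$, then $m_{j+1}=\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) When multiplied out, $D_{y_1}\cdots D_{y_j}\rho(x)$ is the average of the $2^j$ terms $\rho(x\pm y_1\pm\cdots\pm y_j)$, plus a linear combination of similar terms containing fewer of the $y$'s. As $\nu$ is symmetric, a term containing $i$ of the $y$'s has integral $m_i$ over $x\in G$ and those $i$ variables. If $i<j$, the term is thus nonnegative with integral zero, and so it vanishes $(dx\times\nu^j)$-almost everywhere on $G\times(\R^n)^j$. Only the average remains, and its integral is $m_j$.

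(ii) By Fatou's lemma, $q_j$ is lower semicontinuous. So if $q_j(x)>0$, then $q_j$ is bounded below by a positive constant near $x$, and $q_{j+1}(x)=\int q_j(x-y)\,\nu(dy)=\infty$ by~\eqref{eq: mass}. If $m_j>0$, this happens on a subset of $G$ of positive Lebesgue measure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem: main}]
We first prove~\eqref{eq: exact}, which with $t=h^{-\alpha}$ says that
\[
\lim_{t\downarrow0}t^{-k}P(X_t+Z\in G)=m_k/k!.
\]
Let $\ell$ be the least $j<k$ with $m_j>0$, and let $\ell=k$ if there is no such $j$. By Lemmas~\ref{lemma: expansion} and~\ref{lemma: coefficients}(i),
\[
P(X_t+Z\in G)=t^\ell m_\ell/\ell!+O(t^{\ell+1}).
\]
If $\ell=k$, the claim follows. If $\ell<k$, then the limit is infinite, and so is $m_k$ by repeated use of Lemma~\ref{lemma: coefficients}(ii). This proves~\eqref{eq: exact}.

Now fix $\delta>0$, choose $\rho$ so that $|Z|<\delta$, and let $E_{\delta,-}\coloneqq\{x\colon d(x,\R^n\setminus E)>\delta\}$. Then
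\[
P(X/h+Z\in E_{\delta,-})\leq P(X\in hE)\leq P(X/h+Z\in E_{\delta,+}).
\]
Apply~\eqref{eq: exact} to the two outer terms. Since $E_{2\delta,-}\subseteq E_{\delta,-}-Z$ and $E_{\delta,+}-Z\subseteq E_{2\delta,+}$, we obtain
\[
L(E_{2\delta,-},k,\alpha)\leq\liminf_{h\to\infty}h^{k\alpha}P(X\in hE)
\leq\limsup_{h\to\infty}h^{k\alpha}P(X\in hE)\leq L(E_{2\delta,+},k,\alpha).
\]
As $\delta\downarrow0$, the sets $E_{2\delta,-}$ increase to $E^o$, and~\eqref{eq: main} follows.
\end{proof}

\begin{remark}\label{remark: nonsymmetric}
Let $X$ be any nonconstant $\alpha$-stable vector, $0<\alpha<2$, not necessarily symmetric. By \cite[Theorems 8.1 and 14.3]{S1999}, its characteristic function is $e^{-\psi}$ with
\[
-\psi(\theta)=ib\cdot\theta+\int\bigl(e^{i\theta\cdot y}-1-i\theta\cdot y\,\mathbf 1_{\{|y|\leq1\}}\bigr)\,\nu(dy),
\]
where $b\in\R^n$ and $\nu$ is given by~\eqref{eq: levy measure} for some finite measure $\Lambda\neq0$. Then~\eqref{eq: main} holds with this $\Lambda$. The proof needs the following changes.
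\begin{enumerate}[(i)]
\item The vector $t^{1/\alpha}X$ has L\'evy measure $t\nu$, so $X_t\coloneqq t^{1/\alpha}X+a_t$ has characteristic function $e^{-t\psi}$ for some $a_t\in\R^n$. From $i\theta\cdot a_t=\psi(t^{1/\alpha}\theta)-t\psi(\theta)$ we see that $a_t$ is continuous in $t$ and tends to $0$ as $t\downarrow0$.

\item Let $c(y)=y$ for $|y|\leq1$, and otherwise let $c(y)$ be the constant vector $-b/\nu(\{z\colon|z|>1\})$. Redefine $D_yg(x)\coloneqq g(x-y)-g(x)+c(y)\cdot\nabla g(x)$. Its Fourier multiplier $e^{i\theta\cdot y}-1-i\theta\cdot c(y)$ has $\nu$-integral $-\psi(\theta)$. Moreover, $\|D_yg\|_1$ is at most $\|(y\cdot\nabla)^2g\|_1$ for $|y|\leq1$, and at most $2\|g\|_1+\|c(y)\cdot\nabla g\|_1$ otherwise. So~\eqref{eq: product bound} and Lemma~\ref{lemma: expansion} still hold.

\item Take $\rho$ to be positive exactly on $\{|x|<\delta/2\}$, so that all its derivatives vanish wherever $\rho$ does. Now $D_{y_1}\cdots D_{y_j}\rho(x)$ equals $\rho(x-y_1-\cdots-y_j)$ plus multiples of values of $\rho$ and its derivatives at points $x-\sum_{i\in I}y_i$ with $|I|<j$. Under the hypothesis of Lemma~\ref{lemma: coefficients}(i), these extra terms again vanish almost everywhere. Part (ii) of that lemma did not use symmetry.
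\end{enumerate}
Hence $t^{-k}P(X_t+Z\in G)\to\E[L(G-Z,k,\alpha)]$ as before. Since $|a_t+Z|<\delta$ for small $t=h^{-\alpha}$, the last paragraph of the proof applies with $X_t+Z$ in place of $X/h+Z$.
\end{remark}

\section{Examples}\label{section: examples}

A range of applications of Theorem~\ref{theorem: main} can be found in \cite[Section 4]{FS2020}. We give one example to check the normalization and one to illustrate~\eqref{eq: exact}.

\begin{example}\label{example: constant}
Let $n=k=1$ and $E=[1,\infty)$, and let $\Lambda$ have mass $1/2$ at each of $\pm1$, so that $\psi(\theta)=|\theta|^\alpha$. Then $L(E^o,1,\alpha)=C_\alpha/2$, and $L(E_{\delta,+},1,\alpha)=C_\alpha(1-\delta)^{-\alpha}/2$ for $\delta<1$. The theorem gives $P(X\geq h)\sim C_\alpha h^{-\alpha}/2$, which is the relation that specifies $C_\alpha$ in \cite{FS2020}.
\end{example}

\begin{example}
Let $X$ have two independent coordinates, each distributed as in Example~\ref{example: constant}, and let $k=1$ and $E=\{x\in\R^2\colon x_1>1,\ x_2<0\}$. As observed in \cite{FS2020}, the bounds in~\eqref{eq: main} are $0$ and $C_\alpha/2$, while the true limit is $C_\alpha/4$. Here $\nu$ is carried by the coordinate axes, and for $|Z|<1$ formula~\eqref{eq: exact} becomes
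\[
\lim_{h\to\infty}h^\alpha P(X/h+Z\in E)=\frac{C_\alpha}2\,\E\bigl[(1-Z_1)^{-\alpha}\,\mathbf 1_{\{Z_2<0\}}\bigr].
\]
For small $Z$ this is close to $(C_\alpha/2)P(Z_2<0)$. The two bounds thus correspond to a noise that always pushes the positive $x_1$-axis away from $E$, and to one that always pushes it into $E$.
\end{example}

\end{document}
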